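\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\VV{\mathbb{V}}
\def\s{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\<{\langle}
\def\>{\rangle}
\def\pur{{\rm pur}}
\def\rad{{\rm rad}}
\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}

\begin{document}

\title{Spectral regularity on Heisenberg groups and naive corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin asked if a subset of $G\times G$ of density $\delta$ contains a proportion $c(\delta)>0$ of the triples $(x,y),(gx,y),(x,gy)$, uniformly in the compact group $G$. This was known for abelian and for quasirandom groups. We prove it for all nilpotent groups of class two, with no condition on the exponent or on the number of generators. The main tool is a spectral regularity lemma for finite Heisenberg groups of large rank, in which the parts are cosets of smaller Heisenberg groups. For general groups the question remains open.
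\end{abstract}

\tableofcontents

\section{Introduction}

The corners theorem of Ajtai and Szemer\'edi \cite{AS} has two natural versions in a non-abelian group $G$. For the pattern $(x,y),(gx,y),(gx,gy)$ of \cite{BMZ} the triangle removal lemma works in every finite group \cite{So}. It does not apply to the pattern $(x,y),(gx,y),(x,gy)$, which is called a {\it naive corner}. Austin \cite{Au} showed that dense subsets of $G\times G$ contain a positive proportion of all naive corners if $G$ is sufficiently quasirandom, and he asked if this holds uniformly for all compact groups. For finite groups this is problem 18 on Green's list \cite{Gr}.

We answer the question for nilpotent groups of class two (theorem \ref{main}). For every $\delta>0$ there is $c>0$ such that in every such compact group, and for every $A\subseteq G\times G$ of measure at least $\delta$,
$$\int 1_A(x,y)1_A(gx,y)1_A(x,gy)\,dx\,dy\,dg\geq c.$$
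We do not settle the question for other groups. The closest earlier results are the nilpotent recurrence theorems of Leibman \cite{Le} and Zorin-Kranich \cite{ZK}, which concern finitely generated groups. Bergelson and Rodr\'\i guez-Mart\'\i n \cite{BR} treat the related two point pattern $x,g^2x$ in several classes of groups, among them finitely generated nilpotent groups, where their constant depends on the group. As far as we know, the uniform bound was open even for groups of class two and a fixed exponent.

The difficulty lies between the last two points of a corner. They are connected by the average of the translations by $(g,g^{-1})$, and this operator has eigenvalues $\pm1/\dim\pi$ for the irreducible representations $\pi$ of $G$ (see \cite{Au}). In abelian groups it is a projection and in quasirandom groups it is close to one. In class two it can have large negative eigenvalues of unbounded multiplicity. The model case is the operator $Kf(x)=\E_sf(x(s,0))$ on the Heisenberg group $\Z_q^n\times\Lambda^2\Z_q^n$.

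Our starting point is the spectral regularity lemma of Szegedy \cite{Sz}. There the structured part of a kernel is defined by its large eigenvalues, so that it follows every unitary symmetry of the kernel. We use this principle twice. First we cut a function at a spectral threshold of a translation invariant operator. Then we regard the remaining Fourier coefficients as a kernel in their own right. Translations act on this kernel by unitary operators which keep its spectral invariants. A large invariant yields a simpler function, and if all of them are small then the function is Gaussian. The outcome is theorem \ref{reg}: for every bounded $f$ the Heisenberg group can be covered evenly by cosets of large Heisenberg subgroups, on most of which $K$ maps $f$ to a nearly constant function.

Several ingredients are borrowed. Covering structured sets by subspaces is the scheme of \cite{Po}. Our addresses are versions of the zoom-ins of \cite{KMS},\cite{EKL}. Weyl operators are used as in stabilizer testing \cite{GNW},\cite{AD},\cite{BDH}, which goes back to the inverse theorem for the $U^3$ norm \cite{GT},\cite{Sa}. Deducing a Gaussian law from small contractions follows \cite{NP}. The final removal argument is in the style of \cite{T1},\cite{ES}.

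\subsection{Notation and tools}

We work in a countably saturated nonstandard universe. We write $a=O(b)$, $a=o(b)$ and $a\gg b$ if $a/b$ is limited, infinitesimal and not infinitesimal, respectively, and $a\approx b$ if $a-b=o(1)$. Given sets, functions and families are internal. The words almost every, positive measure, law and independent refer to Loeb measure and standard parts. Overspill, Keisler's Fubini theorem and the inner regularity of Loeb measure are used without comment. The numbers $q,m,k,r$ and the finite groups $F,E$ are standard unless we say otherwise. We rely on two published results.

\medskip\noindent
{\bf (HJ)} \cite{FK},\cite{Po}. For a finite set $\mathcal A$, an integer $m$, a number $\delta>0$ and large $n$, every subset of $\mathcal A^n$ of density at least $\delta$ contains an $m$-dimensional combinatorial subspace.

\medskip\noindent
{\bf (BSGR)} (Balog-Szemer\'edi-Gowers and Ruzsa, see \cite{TV}). Let $S$ be a set of size at most $CN$ in an abelian group of exponent dividing $q$. If $z_1+z_2=z_3+z_4$ has at least $N^3/C$ solutions in $S$ then some subgroup $H$ satisfies $|H|\leq C'N$ and $|S\cap H|\geq N/C'$, where $C'$ depends only on $C$ and $q$.

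\subsection{Cells and tilings}

Let $\Z_q=\Z/q\Z$ and $e(t)=\exp(2\pi it/q)$. Let $V=\Z_q^n$, and let $W$ be the group of alternating $n\times n$ matrices, which is spanned by the matrices $s\wedge t=st^T-ts^T$. The Heisenberg group $X_n=X_n(\Z_q)$ is $V\times W$ with the product
$$(d,M)(v,P)=(d+v,\;M+P+d\wedge v).$$
From now on $n$ is unlimited and $x=(d,M)$ denotes a point of $X_n$. A {\it fibre} is a set on which $d$ is fixed.

A tuple $\s\in V^m$, viewed as a matrix, gives a homomorphism $X_m\to X_n$ which sends $g=(\nu,P)$ to $g^{\s}=(\s\nu,\s P\s^T)$. If it is injective then we call the left cosets of its image {\it cells} of dimension $m$ and direction $U=\s\Z_q^m$. Here $m$ can be any hyperinteger. A cell is a copy of $X_m$, and its cells are cells of $X_n$.

If $F$ is a $\Z_q$-module then we also regard $\xi\in F^n$ as the homomorphism $\xi(s)=\sum s_i\xi_i$ from $V$ to $F$. We write $\xi\perp U$ if $\xi(U)=0$, and we put $FU=\{\s y\mid y\in F^m\}\subseteq F^n$.

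\begin{definition} An $m$-tiling is a random cell $C$ such that a uniform point of $C$ is uniform in $X_n$, and $\dim C<m$ has probability at most $1/m$. A tiling is an $m$-tiling with $m$ unlimited. It freezes a function $h$ if $h(x)\approx h(x')$ almost surely for two independent points of $C$.
\end{definition}

Almost sure statements about a tiling refer to the random cell $C$, its direction $U$ and a uniform point $x\in C$. By tiling the cells we obtain a refinement. Frozen functions stay frozen under refinement.

\begin{lemma}\label{opt} Let $\Phi$ map cells to $[0,1]$. Let $\Phi^*(C)$ be the supremum of the standard part of $\E\Phi$ over the tilings of $C$. Every tiling has a refinement which attains $\Phi^*(C)$ inside almost every $C$. There is a tiling with $\Phi\approx\Phi^*$ almost surely.
\end{lemma}

\begin{proof} Let $\Phi_m(C)$ be the maximum over the $m$-tilings of $C$, or $0$ if there are none. By overspill the standard parts of $\Phi_m$ decrease to $\Phi^*$. Hence for some unlimited $m$ we have $\E\Phi_m\approx\E\Phi^*$, and $\dim C\geq m$ almost surely. The optimal $m$-tilings give the refinement. Applying this to the trivial tiling we get a maximizer of the standard part of $\E\Phi$. No refinement improves it, which is the second statement.
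\end{proof}

In particular a function can be frozen if this is possible on almost every cell of a tiling, or with arbitrarily small standard error. We will compose tilings in this way freely.

\begin{lemma}\label{lin} Assume that $h(d)\in\mathbb C$ and the size of $\Xi_d\subseteq F^n$ are limited for almost every $d$. Then some tiling freezes $x\mapsto h(d)$ and satisfies $\Xi_d\perp U$ almost surely.
\end{lemma}

\begin{proof} By approximation we can assume that $h$ takes a standard number of values and that $|\Xi_d|\leq k$. If $B\subseteq V$ has positive measure then so does the set of $(d,u)\in B\times V$ with $\xi(u)=0$ for all $\xi\in\Xi_d$. By (HJ) with $\mathcal A=\Z_q^2$ this set contains some $(d_0+U)\times(u_0+U)$ with $U\cong\Z_q^m$. Then $d_0+U\subseteq B$, and $\Xi_d\perp U$ on $d_0+U$. A maximal disjoint family of such cosets inside the level sets of $h$ covers almost all of $V$. The preimage of $d_0+U$ in $X_n$ is a union of cells of direction $U$. We cover the rest by one point cells and apply overspill to $m$.
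\end{proof}

A {\it weight} is a non-negative function $\Psi$ on $X_n\times V^m$ with a standard upper bound such that $\Psi(xg^{\s},\s)=\Psi(x,\s)$ for all $g\in X_m$. We put $\Psi'=\Psi(x,\s')$, where $\s'$ is an independent copy of $\s$.

\begin{lemma}\label{weight} Let $\Delta$ map cells to $[0,1]$. Assume that for all standard $m$ and $\epsilon>0$ there is a weight with $\E\Psi\geq1-\epsilon$, $\E\Psi\Psi'\leq1+\epsilon$ and $\E\Psi\Delta\leq\epsilon$. Then some tiling has $\Delta\approx0$ almost surely.
\end{lemma}

\begin{proof} The function $D=\E_{\s}\Psi$ satisfies $\|D-1\|_1\leq\delta=\sqrt{3\epsilon}$. The cells which contain a point with $D>1+\sqrt\delta$ have total weight at most $|X_m|(\delta+\sqrt\delta)$. Delete them and the non-injective $\s$, divide by $1+\sqrt\delta$, and fill up the deficit with one point cells. As $\epsilon\to0$ we get $m$-tilings with $\E\Delta\to0$. Overspill completes the proof.
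\end{proof}

We will meet structures which depend on the fibre in an arbitrary way. The next lemma replaces them by structures which are equal or unrelated on any two fibres of a typical cell.

\begin{lemma}\label{period} Let $\rho\geq0$ be a limited function on $V\times V\times F^n$ with $\E_d\rho(d,d,0)\gg1$. Assume that $\rho(d,d',\cdot)$ has infinitesimal mean on every coset of $F'^n$ whenever $0\neq F'\leq F$. Then there is a subgroup $L\leq\Z_q$ and a choice $d\mapsto d^\circ$ of representatives of the cosets of $L^n$ such that the groups
$$\mathcal T_d=\{td+\mu(d-d^\circ)\mid t\in F,\ \mu\in\Hom(L,F)\}\subseteq F^n$$
have the following properties.
\begin{enumerate}
\item $\E_d\max_{u\in\mathcal T_d}\rho(d,d^\circ,u)\gg1$.
\item If $\nu\in\Z_q^m\setminus L^m$ and $d'=d+\s\nu$ then for almost every $(d,\s)$ we have $\rho(d^\circ,d'^\circ,u)\approx0$ for all $u\in\mathcal T_d+\mathcal T_{d'}+FU$.
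\end{enumerate}
\end{lemma}

\begin{proof} Choose $L$ maximal such that for some $t,\mu$ the mean of $\rho(d,d',td+\mu(d-d'))$ over the pairs with $d-d'\in L^n$ is not infinitesimal. Note that $L=0$ qualifies. Choose the representatives independently at random. The first property holds in expectation.

In the second, $(d^\circ,d'^\circ,d,\s)$ is, up to infinitesimal total variation, uniform on the $n$-th power of a subgroup of $\Z_q^{m+3}$. Each of the finitely many expressions $u$ is a coordinatewise homomorphism of it. The pair $(d^\circ,d'^\circ)$ is uniform among the pairs with difference in $L'^n$, where $L'\supsetneq L$ is generated by $L$ and the entries of $\nu$. Given this pair, $u$ is uniform on a coset of some $F'^n$. If $F'\neq0$ we use the assumption. If $F'=0$ then $u=td^\circ+\mu(d^\circ-d'^\circ)$ with $\mu\in\Hom(L',F)$, and we use maximality. Markov's inequality and saturation give one choice which works for all $\nu$.
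\end{proof}

\subsection{Addresses}

Let $F\neq0$ be a finite $\Z_q$-module, $N=|F|^n$ and $\VV_F=F^n\times F^n$. An element $z=(\xi,b)\in\VV_F$ is called an {\it address} of type $F$. It is {\it present} at $M$ if $\partial z=b-M\xi$ is zero. Let $p(z)$ be the probability of this. If $\xi(V)=F$ then
\begin{equation}\label{pres}
p(z)=N^{-1}\sum_\sigma e\Bigl(\sum_i\sigma(\xi_i,b_i)\Bigr),
\end{equation}
where $\sigma$ runs through the symmetric bilinear forms $F\times F\to\Z_q$. Indeed, a character $\zeta\in\Hom(F,\Z_q)^n$ vanishes on all the vectors $M\xi$ if and only if $\zeta(s)(\xi(t))$ is symmetric in $s,t$, that is, if $\zeta=\sigma(\xi,\cdot)$ for such a form.

Fix a perfect symmetric pairing $\<\cdot,\cdot\>$ on $F$, extend it to $F^n$, and put
\begin{equation}\label{pair}
[z,z']=\<\xi,b'\>+\<b,\xi'\>=\<\xi,\partial z'\>+\<\partial z,\xi'\>.
\end{equation}
A $k$-tuple of addresses is an address $z$ of type $F^k$. Let $I(z)\leq F^k$ be generated by its $2n$ coordinates. We call $|I(z)|^{-n}$ the {\it mass} of $z$. By (\ref{pres}), $p(z)$ is at most a standard multiple of the mass, and it is zero unless $\xi(V)=I(z)$.

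\begin{definition} A set $S\subseteq\VV_F$ is primitive if $|S|=O(N)$, it has $o(|F'|^n)$ points in every coset of $\VV_{F'}$ for $0<F'<F$, and it has $o(N)$ points in every coset of $0\times F^n$.
\end{definition}

The last condition follows from the second unless $|F|$ is prime. A primitive set has two further properties.

\medskip\noindent
{\bf (D1)} For a given homomorphism $\xi'$ from $V$ to a standard finite group, all but $o(N)$ elements of $S$ satisfy $\xi(\ker\xi')=F$.

\smallskip\noindent
{\bf (D2)} If $0\neq F'\leq F$ then $S$ has infinitesimal density in every coset of $0\times F'^n$.

\medskip\noindent
For (D1) note that otherwise $\xi$ lies in one of $O(1)$ cosets of $F'^n$ for a maximal subgroup $F'$. Each of these corresponds to $|F/F'|^n$ cosets of $\VV_{F'}$, or to one coset of $0\times F^n$ if $F'=0$. For (D2) pass to a subgroup of $F'$ of prime order.

\begin{lemma}\label{pattern} Let $S_1,\dots,S_k$ be primitive. The total mass of $\prod S_l$ is limited. Outside a set of infinitesimal mass, every tuple has a set $B$ of indices, depending only on $I(z)$, such that $(\xi_l)_{l\in B}$ maps onto $F^B$ and for $i\notin B$
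\begin{equation}\label{rel}
z_i=\sum_{l\in B_i}A_{il}z_l,\qquad B_i\subseteq B,\quad A_{il}\in\Aut(F).
\end{equation}
Each of these equations has $\gg N^{|B_i|}$ solutions in the sets involved. For a given $\xi'$ we can also require that $(\xi_l)_{l\in B}$ maps $\ker\xi'$ onto $F^B$.
\end{lemma}

\begin{proof} Fix $I=I(z)$ and choose the entries in any order. Each is confined to a coset of some $\VV_{F'}$, and the product of the numbers $|F'|$ is $|I|$. There are $O(|F'|^n)$ choices, and $o(|F'|^n)$ if $0<F'<F$. So the mass belonging to $I$ is limited. If it is not infinitesimal then $F'\in\{0,F\}$ at every step of every order.

In this case let $B$ be maximal such that $I$ projects onto $F^B$. Then (\ref{rel}) holds with nonzero endomorphisms $A_{il}$. Choosing $z_l$ last among the entries of (\ref{rel}) shows that $\ker A_{il}=0$. Choosing the entries of (\ref{rel}) before all others gives the number of solutions. The statements on $\xi$ follow from (D1), applied to the entries in $B$ one at a time.
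\end{proof}

We call primitive sets $S,S'$ {\it unrelated} if for every $A\in\Aut(F)$ the equation $z_1+Az_1'=z_2+Az_2'$ has $o(N^3)$ solutions with $z_i\in S$, $z_i'\in S'$, and
\begin{equation}\label{bias}
\sum_{z\in S,\,z'\in S'}\phi(z)\phi'(z')e([z,Az'])=o(N^2)\qquad\text{for all }|\phi|,|\phi'|\leq1.
\end{equation}
For a nonzero singular endomorphism $A$ the bound (\ref{bias}) is automatic. In that case the pairing factors through two quotients of type $F/F'$ with $0<F'<F$ and a common order $a$. Its matrix has norm $a^n$, and the images of $\phi,\phi'$ in the quotients have squared norm $o(N^2a^{-n})$.

\begin{lemma}\label{split} Divide primitive sets $S_1,\dots,S_k$ into classes such that sets in different classes are unrelated. For each class $Q$ let $\phi_Q$ be a limited function of $z_Q=(z_l)_{l\in Q}$. Then
$$\sum\nolimits'_z\;p(z)\prod_Q\phi_Q(z_Q)\approx\prod_Q\sum_{z_Q}p(z_Q)\phi_Q(z_Q),$$
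where $\sum'$ omits the tuples with $z_i=Az_l\neq0$ for some $A\in\Aut(F)$ and $i,l$ in different classes.
\end{lemma}

\begin{proof} Suppose that an equation (\ref{rel}) with at least three terms meets two classes. Fix all of its entries except three, two of which are in different classes, such that $\gg N^2$ solutions remain. The third entry takes $O(N)$ values, so the Cauchy-Schwarz inequality contradicts unrelatedness. Thus on the left we can keep only the tuples whose equations (\ref{rel}) stay inside the classes. The last statement of lemma \ref{pattern} allows the same restriction in the expanded right side.

For these tuples (\ref{pres}) gives
$$p(z)=\prod_Qp(z_Q)\sum_{(A_{ll'})}e\Bigl(\sum[z_l,A_{ll'}z_{l'}]\Bigr),$$
where $l<l'$ are elements of $B$ in different classes and the $A_{ll'}$ run through all endomorphisms. Take a term with some $A_{ll'}\neq0$. Drop the condition that the $\xi$'s of different classes are jointly onto, which costs $o(1)$, and fix the other entries in $B$. Then (\ref{bias}) shows that its total contribution is infinitesimal.
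\end{proof}

\begin{definition} A system of type $F$ is a family of sets $S_d\subseteq\VV_F$ of addresses with $\xi(V)=F$, such that $|S_d|=O(N)$ for almost every $d$. A tiling annihilates it if almost surely every $z\in S_d$ present at $M$ satisfies $\xi\perp U$.
\end{definition}

The next three parts show that every system can be annihilated.

\subsection{Sparse systems}

A primitive set is {\it sparse} if it has $o(N^3)$ additive quadruples. This property passes to limited unions of translates and automorphic images. A sparse set is unrelated to every primitive set. The first condition follows from the Cauchy-Schwarz inequality, and the second from H\"older's inequality and $\sum|\hat\phi|^4=o(N^5)$.

\begin{lemma}\label{poisson} If every $S_d$ is primitive and sparse and $\E_d|S_d|\gg N$, then some tiling annihilates a subsystem whose average size is $\gg N$.
\end{lemma}

\begin{proof} Close each $S_d$ under $\Aut(F)$. Apply lemma \ref{period} to $\rho=|S_d\cap(S_{d'}+(0,u))|/N$, which is allowed by (D2). The system $S'_d=S_{d^\circ}+(0,\mathcal T_d)$ is invariant under $\Aut(F)$, so it meets the original system in $\gg N$ points on average. We will annihilate $S'$.

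The set $\mathcal N=\bigcup_{v\in U}S'_{d+v}+(0,FU)$ is the same for all points of a cell. Let $\mathcal N'$ belong to $\s'$. For almost every $(d,\s,\s')$ the set $\mathcal N\cap\mathcal N'$ differs from $S'_d$ in $o(N)$ points. Indeed, for the pieces with $v=\s\nu$, $v'=\s'\nu'$ and $(\nu,\nu')\notin L^{2m}$ this is lemma \ref{period}. The other pieces lie in the sets $(S'_d+(0,\s y))\cap(S'_d+(0,\s'y'))$, and by (D2) only $y=y'=0$ matters.

Let $w(z)=|F|^m$ if $\xi\perp U$ and $w(z)=0$ otherwise. With $z$ running through the orbits of $\Aut(F)$ on $\mathcal N$, put
$$\Psi_0=\exp\Bigl(-\sum_zp(z)(w(z)-1)\Bigr)\prod_{z\text{ present}}w(z).$$
A move inside the cell adds to $M$ a matrix $M_0$ with $M_0F^n\subseteq Fd+FU$. The map $(\xi,b)\mapsto(\xi,b+M_0\xi)$ permutes $\mathcal N$ and keeps $p$ and $w$, so $\Psi_0$ is constant on the cell. It vanishes if an address of $S'$ with $\xi\not\perp U$ is present anywhere on the cell.

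Lemma \ref{split} with one set in each class computes factorial moments. It shows that the numbers of present orbits in disjoint invariant subsets of $\mathcal N\cup\mathcal N'$ are independent Poisson variables. Under this law $\Psi_0$ has mean $1$, and the mean of $\Psi_0\Psi_0'$ is the standard part of
$$\exp\Bigl(\sum_{z\in S'_d/\Aut(F)}p(z)(w(z)-1)(w'(z)-1)\Bigr).$$
As a function of $\s,\s'$ this sum has mean zero, and by (D1) it has infinitesimal variance. The Poisson parameters have a common standard bound. So for a large standard $T$ the weight $\min(\Psi_0,T)$ satisfies lemma \ref{weight}.
\end{proof}

\subsection{Subgroups of addresses}

In this part $H\leq\VV_F$ is a primitive subgroup with $|H|\gg N$. Its annihilator $H^\perp$ under (\ref{pair}) is also primitive, since $|H^\perp\cap\Gamma|=|\Gamma||H\cap\Gamma^\perp|/|H|$ for every subgroup $\Gamma$. Let $H'$ be another such group. If
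\begin{equation}\label{unrel}
|H\cap AH'|+|H\cap AH'^\perp|=o(N)\qquad\text{for all }A\in\Aut(F)
\end{equation}
then all cosets of $H$ and $H^\perp$ are unrelated to all cosets of $H'$ and $H'^\perp$. Indeed, the number of additive quadruples is $|H||H'||H\cap AH'|$, and the pairing in (\ref{bias}) has a kernel of unlimited index. In this situation the tuples omitted in lemma \ref{split} have infinitesimal mass.

We first construct a weight for a single $H$. By lemma \ref{pattern}, on every fibre and for almost every $M$ only a limited number of $z\in H\cup H^\perp$ have $\partial z\in Fd$. Let $V_0$ be the common kernel of their components $\xi$. A {\it witness} for $u\in F^n$ is an element of $H$ or $H^\perp$ with $\partial z=u$ and $\xi(d)=0$. Let $V^+\supseteq V_0$ be the common kernel of the witnesses for $0$.

By (\ref{pair}) the annihilator of $\{(\partial z,\xi(d))\mid z\in H\}$ consists of the pairs $(\xi',t)$ with $(\xi',M\xi'+td)\in H^\perp$. So $s\in V_0$ if and only if $fs$ has a witness in both groups for every $f\in F$. Fix $f,f'\in F$ and one of the two groups. Taking $z$ to be a witness for $fs$, we get a biadditive form $(s,t)\mapsto\<\xi(t),f'\>$ on $V_0\times V^+$. Let $\beta^\theta$ denote the linear combination of these forms with coefficient vector $\theta$. By (\ref{pair}) there is an involution $\theta\mapsto\theta^*$ such that $\beta^{\theta^*}(s,t)=\beta^\theta(t,s)$ on $V_0\times V_0$.

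Let $\Theta$ be the set of $\theta$ for which $s\mapsto\beta^\theta(s,\cdot)$ has limited image, and let $V_1$ be the common kernel of these maps. If $\theta+\theta^*\in\Theta$ then $s\mapsto\beta^\theta(s,s)$ is additive on $V_1$. Let $V_2\leq V_1$ be the common kernel of these functions. It has limited index in $V$. We call $\s$ {\it good} at $x$ if $U\subseteq V_2$ and all the forms vanish on $U\times U$.

\begin{lemma}\label{single} The Loeb probability $D(x)$ that $\s$ is good is positive almost everywhere. For each $g\in X_m$ the function $\Psi_H=1_{\rm good}/D$ satisfies $\Psi_H(xg^{\s},\s)=\Psi_H(x,\s)$ almost everywhere. If $\s$ is good then, both in $H$ and in $H^\perp$, every element of $FU$ is of the form $\partial z$, and $\partial z\in FU$ implies $\xi\perp U$.
\end{lemma}

\begin{proof} Expand the vanishing conditions on $V_2^m$ in characters. The phase $\sum_{i\leq l}\beta^{\theta_{il}}(s_i,s_l)$ is identically zero if $\theta_{il}\in\Theta$ for $i<l$ and $\theta_{ii}+\theta_{ii}^*\in\Theta$. Otherwise its polarization has a kernel of unlimited index, and so its bias is infinitesimal. Therefore $D(x)=c(\Theta,m)[V:V_2]^{-m}$ with $c(\Theta,m)>0$.

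Let $\s$ be good at $x$ and let $x'=xg^{\s}$. An element of $H$ or $H^\perp$ with $\partial z\in Fd+FU$ is the sum of a witness and an element with $\partial z\in Fd$, so it has $\xi\perp U$. This proves the last statement. The set of these elements is the same at $x'$. If $\xi\perp U$ then being a witness for $u$ has the same meaning at $x$ and at $x'$. So the witnesses for the elements of $FU$ agree at the two points. Hence so do $V^+$ and the common kernel $V'$ of these witnesses, and $U\subseteq V'\subseteq V^+$.

If $t\in V'\cap V_0$ at one of the two points then by transposition the witnesses for $ft$ have $\xi\perp U$, so they are witnesses at the other point. It follows that $\Theta$ and $V_2\cap V'$ agree at $x$ and $x'$. In particular $\s$ is good at $x'$.

We claim that $V_2+V'=V^+$ for almost every good $\s$. Otherwise some nonzero character $\sum_i\beta^{\theta_i}(s_i,\cdot)$ of $V^+$ vanishes on $V_2$. Since it is nonzero, some $\theta_i$ is not in $\Theta$. Then it falls into the limited annihilator of $V_2$ only with infinitesimal probability. The claim gives
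$$[V^+:V_2(x')]\geq[V':V_2\cap V']=[V^+:V_2(x)].$$
The map $(x,\s)\mapsto(x',\s)$ preserves measure, so the opposite inequality also holds almost everywhere. Thus $D(x')=D(x)$.
\end{proof}

The same proof applies to the points with $d$ in a given coset of $L^n$, and to the elements $g=(\nu,P)$ with $\nu\in L^m$.

To multiply such weights we need independence. Let $\Lambda_H(x,\s)$ be the list of the numbers of elements of $H$, and of $H^\perp$, with
$$\xi(d)=a_0,\qquad\xi(\s)=a,\qquad\partial z=y_0d+\s y,$$
for all $a_0,y_0\in F$ and $a,y\in F^m$. For almost every $M$ these numbers have a limited bound independent of $\s$. Replacing $x$ by $xg^{\s}$ permutes the list in a way which depends only on $g$. The list of a longer tuple $(\s,\bt)$ determines the list of $\s$.

\begin{lemma}\label{conc} For fixed $H$ and $d$, the mean over $M$ of a monomial in $\Lambda_H(x,\s)$ has the same standard part for almost every $\s$.
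\end{lemma}

\begin{proof} The mean is the sum of $p(z-(0,\s y))$ over the tuples $z$ with prescribed $\xi(d)$ and $\xi(\s)=a$, whose entries lie in fixed cosets of groups $H_l\in\{H,H^\perp\}$. Apply lemma \ref{pattern} to $z-(0,\s y)$. If (\ref{rel}) has $\gg N^{|B_i|}$ solutions then $H_i+\sum A_{il}H_l$ has size $O(N)$, so it is primitive. Moreover $(0,\s(y_i-\sum A_{il}y_l))$ lies in a given coset of this group. By (D2) this forces $y_i=\sum A_{il}y_l$ for almost every $\s$.

So we can keep only the tuples with $y\in\xi(V)^m$ and $I(z)=\xi(V)$. For these, (\ref{pres}) shows that $p(z-(0,\s y))$ depends only on $z,a,y$. The sum becomes $\sum_z\phi(z)1[\xi(\s)=a]$, where $\phi$ does not depend on $\s$ and is bounded by a standard multiple of the mass. Two terms are independent if $\xi(\ker\xi')=\xi(V)$. By lemma \ref{pattern} the variance is infinitesimal.
\end{proof}

These moments grow too fast to determine a law. We get around this by conditioning on $M$.

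\begin{lemma}\label{indep} For fixed $H$ and $d$ the law of $M\mapsto\Lambda_H(x,\s)$ is the same for almost every $\s$. Let $(H_d)$ be a family of such groups, $d_i=d+\s\nu_i$ and $x_i=x(\s\nu_i,0)$ for $i\leq k$. For almost every $(d,\s)$ for which the groups $H_{d_i}$ are defined and pairwise satisfy (\ref{unrel}), the lists $\Lambda_{H_{d_i}}(x_i,\s)$ are independent functions of $M$.
\end{lemma}

\begin{proof} Let $\Lambda_i(\alpha,\bt)$ be lists of integers which have uniformly limited moments in $\alpha$, and a limited bound in $\bt$ for almost every $\alpha$. Suppose that for any monomials $p_i$ the number
$$\E_\alpha\prod_ip_i(\Lambda_i(\alpha,\bt_i))\,p_i(\Lambda_i(\alpha,\bt_i'))$$
has the same standard part whenever each pair $(\bt_i,\bt'_i)$ avoids a null set. Expanding the square gives $\E_\alpha(\E_{\bt}\prod p_i-\prod\E_{\bt}p_i)^2\approx0$. Bounded variables are determined by their moments, so for almost every $\alpha$ the $\Lambda_i$ are independent functions of $\bt$.

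By lemma \ref{conc} this applies to the two lists of $H$ at independent matrices $\alpha=(M,M')$. So for an event $\mathcal E$ the function $a(\s)=\mathbb P_M(\Lambda_H\in\mathcal E)$ satisfies $\E a^2\approx(\E a)^2$. This is the first statement.

By lemmas \ref{split} and \ref{conc} it also applies to $\alpha=M$ and the lists $\Lambda_{H_{d_i}}(x_i,(\s,\bt))$ with $\bt\in V^{2j}$. Let $h_i(M)$ be a bounded function of $\Lambda_{H_{d_i}}(x_i,\s)$, and put $Th(M)=\E_{s,t}h(M+s\wedge t)$. The value of $h_i$ at $M+\sum_{l\leq j}t_l\wedge t_{j+l}$ is determined by the longer list at $M$. Hence
$$\E\prod h_i=\E\,T^j\Bigl(\prod h_i\Bigr)\approx\E\prod T^jh_i.$$
The eigenvalues of $T$ on nontrivial characters are in $[0,1/2]$. So the right side tends to $\prod\E h_i$ as $j\to\infty$.
\end{proof}

\begin{proposition}\label{witt} Let $H_d$ be primitive subgroups of size $\gg N$ for $d$ in a set $B$ of positive measure. Then there is $B'\subseteq B$ of positive measure and a tiling such that the following holds almost surely when $d\in B'$. The elements with $\xi\perp U$ have limited index in $\{z\in H_d\mid\partial z\in FU\}$, and their image under $\partial$ has limited index in $FU$.
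\end{proposition}

\begin{proof} Apply lemma \ref{period} with the zero module. Let $\rho(d,d')$ be $N^{-1}$ times the maximum of the left side of (\ref{unrel}) for $H_d,H_{d'}$ if $d,d'\in B$, and zero otherwise. On a set $B'$ of positive measure $H_d$ shares a subgroup of limited index with an automorphic image of $H_{d^\circ}$ or of $H_{d^\circ}^\perp$. So it is enough to find a tiling for which $H_{d^\circ}$ almost surely satisfies the last statement of lemma \ref{single} when $d^\circ\in B$. This is an internal condition.

Let $\psi=\min(\Psi_{H_{d^\circ}},C)$ if $d^\circ\in B$ and $\psi=1$ otherwise. Put
\begin{equation}\label{prod}
\Psi(x,\s)=\prod_{\nu\in\Z_q^m/L^m}\psi(x(\s\nu,0),\s).
\end{equation}
This is constant on almost every cell. Let $\bt$ be an infinite sequence of independent vectors. The lists of the initial segments of $(\s,\bt)$ show which of these vectors are in $V_0$ and in $V^+$, and they give the values of the forms on them. So they almost surely determine $\Theta$, goodness and $D(x)$. Hence $\psi$ is a limit in measure of bounded functions of finite lists, and lemma \ref{indep} applies to it.

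By lemma \ref{period} the factors of $\Psi\Psi'$ from different cosets of $L^n$ are independent. Let $a(d)=\E_{M,\s}\psi\leq1$. We get $\E\Psi=\E\prod_\nu a(d+\s\nu)$, which tends to $1$ as $C\to\infty$, and $\E\Psi\Psi'\leq\E_x(\E_{\s}\psi)^2\leq1$. Take an internal lifting of $\Psi$, set it to zero on the cells which violate our condition, and take its minimum over each cell. Then lemma \ref{weight} applies.
\end{proof}

\subsection{General systems}

\begin{proposition}\label{addr} Every system is annihilated by some tiling.
\end{proposition}

\begin{proof} On a fibre of a cell an address is either impossible or it is an address of type $\xi(U)\leq F$. A possible address of type $F'$ has probability at least $|F'|^{-\dim C}$ there, and tilings preserve the expected number of present addresses. So on almost every cell a system restricts to a union of systems of types $F'\leq F$.

We use induction on $|F|$. Call a system {\it visible} if one of its addresses is present with probability $\gg1$. It is enough to annihilate a visible part of any visible system. Indeed, let $Z$ be the number of present addresses with $\xi\not\perp U$, and apply lemma \ref{opt} to $\Phi(C)=\E_{x\in C}2^{-Z}$. On a cell where $Z>0$ has positive probability we could then increase $\Phi$.

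Discard the addresses with $p(z)=0$, and restrict to fibres on which $|S_d|/N$ has a standard bound. For $0<F'<F$ call a coset of $\VV_{F'}$ $\epsilon$-popular if it contains at least $\epsilon|F'|^n$ points of $S_d$. For standard $\epsilon>0$ these cosets form a system of type $F/F'$. We annihilate it by induction. After this the addresses in the popular cosets restrict to types inside $F'$, apart from some which are almost surely absent, and we use induction again. The addresses in the cosets of $0\times F^n$ with at least $\epsilon N$ points are annihilated by lemma \ref{lin}. So we are done if one of these parts is visible. Otherwise overspill gives an infinitesimal $\epsilon$ for which they are all invisible. After removing them every $S_d$ is primitive, and $\E_d|S_d|\gg N$.

If almost every $S_d$ is sparse we use lemma \ref{poisson}. If not, (BSGR) gives subgroups $H_d$ of size $O(N)$ with $|S_d\cap H_d|\gg N$ on a set of positive measure. They are primitive, because $S_d$ fills a positive proportion of some coset of any subgroup of $H_d$. Take the tiling of proposition \ref{witt}. On a fibre of a cell with $d\in B'$, the addresses of $H_d$ which are present somewhere have a limited number of restrictions $\xi|_U$. Lemma \ref{lin} annihilates them.

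In both cases we have annihilated a primitive subsystem of average size $\gg N$. The number of its present addresses has mean $\gg1$, and by lemma \ref{pattern} it has limited second moment. So this subsystem is visible.
\end{proof}

\subsection{Levels and coefficient kernels}

The characters of $W$ correspond to the alternating forms $A$ on $V$ by $s\wedge t\mapsto e(A(s,t))$. The {\it level} of $A$ is the index of its radical. The operator $Th(M)=\E_{s,t}h(M+s\wedge t)$ has eigenvalue $1/r$ on the characters of level $r$. Let $\Pi_r$ be the projection to this eigenspace, applied on every fibre of $X_n$. A function has level at most $r$ if it is fixed by $\Pi_1+\dots+\Pi_r$. Restriction to a cell does not increase the level.

\begin{lemma}\label{proj} If $|f|\leq1$ on $W$ then $\|\Pi_rf\|_k\leq C_{r,k}$ for every $k\geq2$, uniformly in $n$.
\end{lemma}

\begin{proof} For $j\geq r$ let $Q_j=\prod_{i\leq j,\,i\neq r}(T-1/i)/(1/r-1/i)$. Then $\|Q_jf\|_\infty\leq C_r^j$ and $\|(Q_j-\Pi_r)f\|_2\leq C_r^j/j!$. By H\"older's inequality $\sum_j\|(Q_{j+1}-Q_j)f\|_k$ is bounded.
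\end{proof}

Let $E\neq0$ be a finite $\Z_q$-module with a perfect alternating pairing $\omega$, which we extend to $E^n$ by summation. For $\eta\in E^n$ let $e_\eta$ be the character which belongs to the form $\omega(\eta(s),\eta(t))$. It satisfies
\begin{equation}\label{quad}
e_{\eta+\xi}(M)=e_\eta(M)\,e_\xi(M)\,e(\omega(\eta,M\xi)).
\end{equation}
For $c\in\ell^2(E^n)$ put $Y_c=\sum_\eta c(\eta)e_\eta$. Fix generators $g_l$ of $E$ and vectors $w_l\in V$. We call
$$\Omega=\{\eta\mid\eta(w_l)=g_l\text{ for all }l\}$$
a {\it frame}. The characters $e_\eta$ with $\eta\in\Omega$ are distinct. They are exactly those of level $|E|$ with $A(w_l,w_{l'})=\omega(g_l,g_{l'})$. So the projection to their span is $\Pi_{|E|}$ composed with a convolution of total variation $1$.

Let $N=|E|^n$. For $z=(\xi,b)\in\VV_E$ the Weyl operator is $W_zc(\eta)=e(\omega(\eta,b))c(\eta+\xi)$. Put $\pi_c(z)=|\<W_zc,c\>|^2$ and
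$$\pur_c(F)=|F|^{-n}\sum_{z\in\VV_F}\pi_c(z)\quad(F\leq E),\qquad\kappa_c=N^{-1}\sum_z\pi_c(z)^2.$$
We need two standard facts. First, $\pi_c$ is positive definite, since $z\mapsto W_z\otimes\overline{W_z}$ is a representation. So its sum over a coset is at most its sum over the subgroup. Second, let $\Gamma\leq\VV_E$, and let $\Gamma_0$ be the part of $\Gamma$ whose operators commute with all those of $\Gamma$. Let $c=\sum c_j$ be the decomposition into joint eigenvectors of $\Gamma_0$. On each eigenspace $\Gamma$ generates a full matrix algebra of size $\sqrt{|\Gamma/\Gamma_0|}$. Parseval's identity gives
\begin{equation}\label{svn}
\sum_{z\in\Gamma}\pi_c(z)=\sqrt{|\Gamma||\Gamma_0|}\sum_j{\rm tr}\,\varrho_j^2\leq\sqrt{|\Gamma||\Gamma_0|}\sum_j\|c_j\|^4,
\end{equation}
where $\varrho_j\geq0$ is the density matrix of $c_j$ on that algebra and has trace $\|c_j\|^2$. Equality holds if $\Gamma=\Gamma_0$. Also $\pur_c(0)=\pur_c(E)=\|c\|^4$.

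\begin{definition} A function $c$ of limited norm is generic if $\kappa_c\approx0$ and $\pur_c(F)\approx0$ for all $0<F<E$.
\end{definition}

Translating $Y_c$ changes $\pi_c$ by a shear $(\xi,b)\mapsto(\xi,b+M_0\xi)$, so it keeps all these invariants. Multiplying $c$ by a function whose Fourier transform has limited $\ell^1$ norm increases them at most by limited factors. This follows from Minkowski's inequality and the bound on cosets. On a frame, multiplication by a character is a translation of $Y_c$, because $e(\omega(\eta(u),g_l))=e_\eta(u\wedge w_l)$. Finally a generic $c$ is {\it diffuse}: every coset of $F^n$ with $F<E$ has infinitesimal $|c|^2$-measure. To see this we can assume $F\neq0$, and then the squares of these measures add up to at most $\pur_c(F^\perp)$. So the analogue of (D1) holds for $|c|^2$.

\begin{lemma}\label{wick} Take finitely many generic functions $c$ supported on $\Omega$, such that all norms $\|Y_c\|_k$ are limited. Then the real and imaginary parts of the functions $Y_c$ have a centered joint Gaussian law.
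\end{lemma}

\begin{proof} Let $Y_1,\dots,Y_k,Y$ be chosen from these functions and their conjugates, with coefficients $c_1,\dots,c_k,c$. A conjugate belongs to the pairing $-\omega$. Let $E_*=E_1\oplus\dots\oplus E_k$ be the sum of the first $k$ copies of $E$ with their pairings. Let $c_*$ be the restriction of $c_1\otimes\dots\otimes c_k$ to the surjective $\eta$, and let $G=Y_{c_*}$. Define $G_l$ in the same way without $Y_l$, and $G_+$ with $Y$ added. We claim that in $L^2$
\begin{equation}\label{rec}
GY=G_++\sum_l\E(Y_lY)\,G_l+o(1).
\end{equation}
This is the recursion for Wick products. An error which is infinitesimal in $L^a$ for all $a<2$ stays so after multiplication by $Y$, and $\E G=0$ if $k>0$. So (\ref{rec}) gives the Gaussian formula for all mixed moments, which proves the lemma.

We start with the purities of $c_*$. By M\"obius inversion the indicator of surjectivity has limited Fourier $\ell^1$ norm, so we can bound them by those of the tensor product. Let $F_*\leq E_*$. Summing over one factor at a time, as in lemma \ref{pattern}, gives $\pur_{c_*}(F_*)=O(\prod_l\pur_{c_l}(F_l))$ with $F_l\leq E_l$. For any one index we can take $F_l$ to be the projection of $F_*$. So this purity is always limited. If $|F_*|=|E|$ and it is not infinitesimal, then each projection is zero or an isomorphism. Two isomorphisms would give the bound $O(\sqrt{\kappa_{c_l}\kappa_{c_{l'}}})$, so $F_*$ is one of the $E_l$.

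Now let $\psi=c_*\otimes c$ and write $GY=\sum_IZ_I$, where $Z_I$ collects the $\eta$ with image $I\leq E_*\oplus E$. The full group gives $G_+$. In general $e_\eta$ depends only on the induced surjection onto $I/\rad I$, and each character comes from $O(1)$ surjections. By M\"obius inversion $\|Z_I\|_2^2$ is at most a standard multiple of the largest of the numbers
$$\sum_{\eta\in I'^n}\ \sum_{\xi\in(\rad I')^n}\psi(\eta+\xi)\overline{\psi(\eta)}=|J|^{-n}\sum_{\xi\in(\rad I')^n}\ \sum_{b\in J^n}\<W_{(\xi,b)}\psi,\psi\>.$$
Here $I'\leq I$ satisfies $I'+\rad I=I$, and $J=I'^\perp$. Such a number is zero unless $I'$ projects onto both summands. In that case $J$ projects injectively to both, with images $F_*$ and $F$. Let $F_0\leq F$ be the image of $\rad I'$. By the Cauchy-Schwarz inequality the square of our number is at most
$$\pur_{c_*}(F_*)\cdot|F|^{-n}\sum_{z\in F_0^n\times F^n}\pi_c(z).$$

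Let $J\neq0$. The second factor is infinitesimal if $F<E$. If $F=E$ and $F_0<E$ then it is at most $\pur_c(F_1)\approx0$ for a maximal subgroup $F_1\supseteq F_0$, which is nonzero because $|E|$ is a square. So only one case remains: $J$ is isotropic and is the graph of an isomorphism between some $E_l$ and $E$. Then $\rad I\subseteq J\subseteq I'$, so $I=I'$. Since $c_l$ and $c$ are supported on the same frame, $Z_I=0$ unless this isomorphism is the identity, and then the two pairings are opposite. The coefficients of $Z_I$ are then those of $G_l$, multiplied by the sum of $c_l(\eta)c(\eta)$ over the $\eta$ which are jointly surjective with the other entries. By diffuseness this sum is $\E(Y_lY)+o(1)$, uniformly. If the pairings are not opposite then $\E(Y_lY)=0$. This proves (\ref{rec}).
\end{proof}

\subsection{Spectral regularity lemma}

\begin{theorem}[Regularity lemma for Heisenberg groups]\label{reg} Let $q$ be standard and $n$ unlimited.
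\begin{enumerate}
\item Every function on $X_n$ of limited level and limited $L^2$ norm is frozen by some tiling.
\item For every $f:X_n\to[-1,1]$ there is a tiling such that on almost every cell $C$ we have $\|\Pi_r(f|_C-\E_Cf)\|_2\approx0$ for all standard $r$.
\end{enumerate}
\end{theorem}

\begin{proof} Call a bounded real $f$ {\it stable} if $\E_Cf\approx\E f$ almost surely for every tiling. Lemma \ref{opt} with $\Phi(C)=(\E_Cf)^2$ shows that $f$ is stable on almost every cell of some tiling. If $f$ is stable, and $h$ has limited $L^2$ norm and can be frozen, then truncating $h$ shows that
\begin{equation}\label{orth}
\<f-\E f,h\>\approx0.
\end{equation}
We prove by induction on $r$ that stable functions satisfy $\|\Pi_r(f-\E f)\|_2\approx0$, and that the first statement holds up to level $r$. This implies the theorem. For $r=1$ both claims follow from lemma \ref{lin} and (\ref{orth}).

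The first claim implies the second. Let $h$ be real, of level at most $r$, with $\|h\|_2\leq1$. Let $h'=h1_{|h|\leq a}$ and take a tiling on whose cells $h'$ is stable. On these cells
$$h-\E_Ch'=(\Pi_1+\dots+\Pi_r)(h-h')+o(1).$$
By lemma \ref{proj} and duality the projections are bounded from $L^{3/2}$ to $L^1$. So the average $L^1$ norm of the right side is $O(a^{-1/3})$, and $a$ is arbitrary.

It remains to prove the first claim. Suppose that $f$ is stable and $\|\Pi_rf\|_2\gg1$ with $r>1$. There are finitely many $(E,\omega)$ of order $r$. Every character of level $r$ belongs to a random frame of one of them with probability $\gg1$. So for some frame $\Omega$ the coefficients $c_d(\eta)=1_\Omega(\eta)\<f(d,\cdot),e_\eta\>$ satisfy $\E_d\|c_d\|^2\gg1$. By lemma \ref{proj} all the norms $\|Y_{c_d}\|_k$ are limited. We contradict (\ref{orth}) in each of four cases. The functions $h$ below have mean zero, and they are set to zero on the fibres where we do not define them.

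\medskip\noindent
{\bf Case 1:} {\it $\pur_{c_d}(F)\gg1$ on a set of positive measure, where $0<F<E$ and $F\cap F^\perp=0$.} Regard $c_d$ as a kernel operator on $F^n\times(F^\perp)^n$. By (\ref{svn}) the purity is the sum of the fourth powers of its singular values, so the largest one is $\gg1$. The frame is a product of two frames, and they support the corresponding unit singular vectors $\phi_d,\phi'_d$. The function $h=Y_{\phi_d}Y_{\phi'_d}$ has norm at most $1$ and $\<f,h\>\gg1$. Its two factors have level below $r$, so by induction we can freeze them one after the other.

\medskip\noindent
{\bf Case 2:} {\it the same holds with $F_0=F\cap F^\perp\neq0$.} Put $N_0=|F_0|^n$. A joint eigenspace of $\VV_{F_0}$ is given by the class $\bar\eta$ of $\eta$ modulo $F_0^\perp$ and by a character of $F_0^n$. If $\phi$ lies in it then (\ref{quad}) shows that $Y_\phi(M)=0$ unless $M\bar\eta$ has a prescribed value. This is an address of type $E/F_0^\perp$.

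The elements of $\VV_{F_0}$ with $\xi(w_l)=0$ for all $l$ form a subgroup of limited index, whose operators preserve $\ell^2(\Omega)$. Let $c_d=\sum_jc_{d,j}$ be the decomposition into its joint eigenvectors. Then $Y_{c_{d,j}}$ is the projection of $f(d,\cdot)$ to a space of functions which vanish unless one of $O(1)$ addresses with a common $\bar\eta$ is present. Hence $\|c_{d,j}\|^2=O(1/N_0)$. By (\ref{svn}) we have $N_0\sum_j\|c_{d,j}\|^4\gg1$. So for a small standard $\epsilon$ the indices with $\|c_{d,j}\|^2\geq\epsilon/N_0$ carry squared norm $\gg1$. Let $h$ be the sum of the corresponding $Y_{c_{d,j}}$. Then $\<f,h\>=\|h\|_2^2\gg1$.

There are $O(N_0)$ such indices, so their addresses form a system. Annihilate it by proposition \ref{addr}. Almost surely only the terms with $\bar\eta\perp U$ contribute to $h$. The presence of their addresses is constant on each fibre of a cell. So on almost every fibre a limited number of terms remain, and their $L^2$ norms there are limited. Their level on the cell is at most $|F_0^\perp/F_0|<r$. By induction $h$ can be frozen.

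\medskip\noindent
{\bf Case 3:} {\it all these purities are infinitesimal almost everywhere, and $\kappa_{c_d}\gg1$ on a set of positive measure.} Let $\pi=\pi_{c_d}$. Since $\sum\pi\leq N$ and $\pi\leq1$, a set $S=\{\pi\geq\epsilon\}$ with a small standard $\epsilon$ has size comparable to $N$. Positive definiteness gives $\E_{z,z'\in S}\pi(z-z')\geq\epsilon^2$. So $\gg N^2$ differences lie in a set of size $O(N)$, and $S$ has $\gg N^3$ additive quadruples. By (BSGR) there is a subgroup of size comparable to $N$ on which $\pi$ has mean $\gg1$. The mean on each of its subgroups is at least as large.

By (\ref{svn}) its commuting part has limited index. Let $H_d$ consist of the elements of that part with $\xi(w_l)=0$ for all $l$. We have $|H_d\cap\VV_F|=O(|F|^n\pur_{c_d}(F))$, so $H_d$ is primitive. By (\ref{svn}) again, $c_d$ has a component $\phi_d$ of norm $\gg1$ in a joint eigenspace of $H_d$. It is supported on $\Omega$, and $h=Y_{\phi_d}$ satisfies $\<f,h\>\gg1$ on these fibres.

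Apply proposition \ref{witt} and keep only the fibres over $B'$. On a fibre of a cell we have
$$h(d,M+\s P\s^T)=\sum_a\lambda_ae_a(P),\qquad\lambda_a=\sum_{\eta(\s)=a}\phi_d(\eta)e_\eta(M).$$
Let $z\in H_d$ satisfy $\xi\perp U$ and $\partial z=\s y$. Substituting $\eta+\xi$ for $\eta$ and using (\ref{quad}) gives $\lambda_a=\epsilon_ze(-\omega(a,y))\lambda_a$, where $\epsilon_z$ does not depend on $a$. These $y$ form a subgroup of limited index, so only a limited number of $\lambda_a$ are nonzero. Lemma \ref{lin} applied to these $a$ makes $h$ constant on fibres. A second application freezes it.

\medskip\noindent
{\bf Case 4:} {\it $c_d$ is generic and has norm $\gg1$ for all $d$ in a set of positive measure.} Replace $c_d$ by zero elsewhere. By diffuseness lemma \ref{period} applies to $\rho=|\<c_d,W_{(0,u)}c_{d'}\>|$. Let $L=k\Z_q$ with $k\mid q$, write $d=d^\circ+kv$, and put $\bar E=E/(q/k)E$. The class of $\eta(v)$ in $\bar E$ does not depend on the choice of $v$. Let $c'_d$ be the normalized restriction of $c_{d^\circ}$ to $\{\eta(d^\circ)=a_0\}$. We define it on the union $B$ of those cosets where this restriction has norm at least $\epsilon_0$. For $\phi\in\ell^2(\bar E)$ and $d\in B$ put
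$$Y^\phi(x)=\sum_\eta c'_d(\eta)\phi(\eta(v))e_\eta(M).$$
By the first part of lemma \ref{period} we can choose $a_0$, a standard $\epsilon_0>0$, a character $\phi$ and phases $a(d)$ such that $\<f,a(d)Y^\phi\>\gg1$. By lemma \ref{lin} it is enough to find a tiling for which $Y=(Y^\phi)_\phi$ is almost surely constant, up to infinitesimals, on the fibres of the cells.

Fix $d$ and $\s$. By lemma \ref{wick} the values of $Y$ on the cell are jointly Gaussian functions of $M$. If $2E=0$ then all characters are real, and we use real $\phi$. Otherwise the product of any two of these functions, without conjugation, has mean zero. In both cases the Hermitian covariances determine the law. By the second part of lemma \ref{period} the values over different cosets of $L^n$ are independent for almost every $(d,\s)$.

It remains to consider the subgroup $X_m^L$ of the elements $g=(k\nu,P)$. Passing from $x$ to $xg^{\s}$ replaces $\phi$ by $\varpi_a(g)\phi$, where $a=\eta(\s)$ and
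$$\varpi_a(g)\phi(t)=e(\omega(a_0+kt,\,k\,a\nu))\,e_a(P)\,\phi(t+a\nu).$$
By diffuseness and a variance computation, $(\eta(v),\eta(\s))$ is uniform under $|c'_d|^2$ for almost every $(v,\s)$. So on $X^L_m$ we get one fixed Gaussian field $G$, invariant under left translations, with covariances $\E_a\<\varpi_a(g)\phi,\varpi_a(g')\phi'\>$.

This field has two properties. First, put $K_g=\E_a\varpi_a(g)$. The residuals $G^\phi(g)-G^{K_g\phi}(1)$ are uncorrelated with $G(1)$ and with the residuals of an independent $\s'$. So the fields of $\s$ and $\s'$ are independent given $G(1)$. Second, let $\bar G$ be the average of $G$ along fibres. Then $\bar G(1)$ has the law of $\tau G(1)$, where $\tau^2>0$ is the probability that $\omega(a_i,a_l)=0$ for all $i,l$.

Take an independent copy of $\bar G$ and put
$$G'=\sqrt\epsilon\,G+\sqrt{1-\epsilon}\,\tau^{-1}\bar G.$$
This field is translation invariant, $G'(1)$ has the law of $G(1)$, and its mean oscillation on a fibre is $O(\sqrt\epsilon)$. It has the same support as $G$, since this support is a translation invariant subspace. Let $\psi_0$ be the density of its law with respect to the law of $G$, composed with the orthogonal projection to the support. It is continuous and translation invariant, and $\E(\psi_0(G)\mid G(1))=1$. By the first property the product of its values for $\s$ and $\s'$ also has mean $1$.

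Let $\psi(x,\s)$ be $\min(\psi_0,C)$ evaluated at $(Y(xg^{\s}))_{g\in X_m^L}$ if $d\in B$, and $1$ otherwise. For small $\epsilon$ and large $C$ the weight (\ref{prod}) satisfies lemma \ref{weight}, where $\Delta$ is the mean of $\min(1,|Y(x)-Y(x')|)$ over the pairs in a common fibre. This gives the required tiling.
\end{proof}

\subsection{Horizontal edges}

A {\it horizontal edge} is a pair $x,\,x(s,0)$. Let $Kf(x)=\E_sf(x(s,0))$. On the functions $\phi(d)e_A(M)$, where $e_A$ is the character of the form $A$, the operator $K$ acts through the kernel $e(A(d,d'))$. So it has norm $r^{-1/2}$ on level $r$.

\begin{lemma}\label{unif} For every $\epsilon>0$ there is $c>0$ such that for all $n$ and $Q$, every $f:X_n(\Z_Q)\to[0,1]$ of mean at least $\epsilon$ satisfies $\<Kf,f\>\geq c$.
\end{lemma}

\begin{proof} First let $q$ be standard and $n$ unlimited. Let $A\subseteq X_n(\Z_q)$ have density at least a standard $\alpha>0$. By theorem \ref{reg} there is a cell of unlimited dimension on which $A$ has density $\alpha'\geq\alpha/2$ and $\<K1_A,1_A\>\approx\alpha'^2$. So $A$ contains a horizontal edge with $s$ of order $q$. By underspill this holds in $X_m(\Z_q)$ for some standard $m=m(\alpha,q)$. Under the random map $g\mapsto xg^{\s}$ every such edge goes to a uniform horizontal edge. It follows that every Loeb set of positive measure in $X_n(\Z_q)$ contains a set of edges of positive measure.

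If the lemma fails then some internal $f$ of mean at least $\epsilon$ has $\<Kf,f\>\approx0$. After pulling back we can assume that $n$ is unlimited and that every standard positive integer divides $Q$. Let $E_q$ be the conditional expectation given the reduction modulo $q$. It commutes with $K$. If $q=r!$ then $qV$ is in the radical of every form of level at most $r$, so $\|K-KE_q\|\leq r^{-1/2}$. Thus the limit $f_\infty$ of the martingale $E_{r!}f$ satisfies $\<Kf_\infty,f_\infty\>=0$, and the edges in $A=\{f_\infty>0\}$ have measure zero.

For some standard $q$ the set $\{E_q1_A>1/2\}$ has positive measure, so the edges in it have positive measure. Given the reduction of an edge, each endpoint is uniform among its lifts. Hence for these edges both endpoints are in $A$ with positive probability, a contradiction.
\end{proof}

\begin{proposition}\label{gadget} For every $\epsilon>0$ there is an integer $m$ and a finite set $\Gamma\subseteq X_m(\Z)$ such that every subset of $\Gamma$ of density at least $\epsilon$ contains a horizontal edge in which the entries of $s$ have no common divisor.
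\end{proposition}

\begin{proof} Suppose that no $\Gamma$ works for a given $m$. The correspondence principle along a F\o lner sequence gives a measure preserving action of $X_m(\Z)$, with unitary operators $T_g$, and a set $A$ of measure at least $\epsilon$ with $\<T_{(s,0)}1_A,1_A\>=0$ for all such $s$. Let $K_j$ be the average of $T_{(s,0)}$ over $s\in[1,j]^m$. Then $\limsup\<K_j1_A,1_A\>\leq1-1/\zeta(m)$.

Decompose $L^2$ by the characters of the centre. Let $f$ belong to the part where they have infinite order. The average of $\<T_{(s+h,0)}f,T_{(s,0)}f\>$ over $s$ is asymptotically bounded by $\|f\|$ times the norm of the projection of $f$ to the vectors fixed by $h\wedge\Z^m$. The mean of this over $h$ tends to zero, so $K_jf\to0$ by the van der Corput lemma. On the part with a character of order $q$, the operators $T_{(qs,0)}$ form a representation of $\Z^m$ which commutes with the group, and the mean ergodic theorem applies. We obtain
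$$\lim_j\<K_j1_A,1_A\>=\lim_{r\to\infty}\<Kf_{r!},f_{r!}\>,$$
where $f_q$ is the projection of $1_A$ to the factor on which the group acts through $X_m(\Z_q)$. Lemma \ref{unif}, applied to the orbits of this finite group, bounds the right side from below by a positive number depending only on $\epsilon$. This is impossible for large $m$.
\end{proof}

\subsection{Naive corners}

Compact groups are assumed to be metrizable, and finite groups are included.

\begin{theorem}\label{main} For every $\delta>0$ there is $c>0$ such that the following holds. If $G$ is a compact group of nilpotency class at most two and $A\subseteq G\times G$ has Haar measure at least $\delta$, then the triples $(x,y,g)$ with $(x,y),(gx,y),(x,gy)\in A$ have measure at least $c$.
\end{theorem}

\begin{proof} By transfer it is enough to show that $\Lambda(1_A,1_A,1_A)>0$ for internal $G$ and $A$, where $\Lambda(f_0,f_1,f_2)$ is the Loeb integral of $f_0(x,y)f_1(gx,y)f_2(x,gy)$. Let $Z$ be the centre, and let $x\mapsto\bar x$ be the map to the abelian group $\bar G=G/Z$, written additively. Let $\mathcal X,\mathcal Y,\mathcal B,\mathcal U,\mathcal V,\mathcal W$ be the Loeb $\sigma$-algebras on $G\times G$ pulled back by
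$$x,\qquad y,\qquad(\bar x,\bar y),\qquad(x,\bar y),\qquad(\bar x,y),\qquad(\bar x,xy).$$
Any two of $\mathcal U,\mathcal V,\mathcal W$ are independent over $\mathcal B$. Put
$$\mathcal C_0=\mathcal B\vee\mathcal X\vee\mathcal Y,\qquad\mathcal C_1=\mathcal Y\vee\mathcal W,\qquad\mathcal C_2=\mathcal X\vee\mathcal W.$$

\medskip\noindent
{\bf Step 1:} {\it $\Lambda$ does not change if each $f_i$ is replaced by $\E(f_i|\mathcal C_i)$.} We use a standard fact about a family of bounded real kernels $k_t(u,v)$. By sampling, $k_tk_t^*k_t$ is measurable in the $\sigma$-algebra generated by the functions of $(t,u)$ and of $(t,v)$. So if $k$ is orthogonal to this $\sigma$-algebra then ${\rm tr}(k_tk_t^*)^2$ is infinitesimal for almost every $t$.

For $u,v,w\in Z$ substitute $(xu,yv,gw(uv)^{-1})$ for $(x,y,g)$. The corner becomes
\begin{equation}\label{move}
(xu,yv),\qquad(gxwv^{-1},yv),\qquad(xu,gywu^{-1}).
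\end{equation}
The average over $u,v,w$ is the triangle density of three kernels. By the fact above we can project $f_0,f_1,f_2$ to $\mathcal U\vee\mathcal V$, $\mathcal V\vee\mathcal W$ and $\mathcal U\vee\mathcal W$. So it is enough to treat products $f_0=\alpha_0\beta_0$, $f_1=\beta_1\gamma_1$, $f_2=\alpha_2\gamma_2$, where $\alpha_i,\beta_i,\gamma_i$ are measurable in $\mathcal U,\mathcal V,\mathcal W$.

Now the average is a product of three factors. One of them is $\E_u\alpha_0(xu,b)\alpha_2(xu,b')$, where $b=\bar y$ and $b'=\bar g+\bar y$ are independent. This is a composition of two kernels in the variables $(u,b)$. By the same fact it is unchanged almost everywhere if $\alpha_0,\alpha_2$ are projected to $\mathcal B\vee\mathcal X$. Similarly we project $\beta_0,\beta_1$ to $\mathcal B\vee\mathcal Y$. By independence over $\mathcal B$ the new products are the functions $\E(f_i|\mathcal C_i)$.

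\medskip\noindent
{\bf Step 2:} {\it removal.} The sets $A_i=\{\E(1_A|\mathcal C_i)>0\}$ contain almost all of $A$, and it is enough to show that $\Lambda(1_{A_0},1_{A_1},1_{A_2})>0$. Replace $\mathcal X$ and $\mathcal Y$ in the $\mathcal C_i$ by sufficiently fine finite partitions. Then the conditional probabilities of all three $A_i$ exceed $2/3$ on a set of positive measure. So there are $P\in\mathcal X$, $Q\in\mathcal Y$ and sets $D\subseteq D_0$ of positive measure, with $D_0\in\mathcal B$ and $D\in\mathcal W$, such that
$$\mathbb P(A_0\cap P\cap Q\mid\mathcal B)>\tfrac23\,\mathbb P(P\cap Q\mid\mathcal B)\quad\text{on }D_0,$$
$$\mathbb P(A_1\cap Q\mid\mathcal W)>\tfrac23\,\mathbb P(Q\mid\mathcal W),\qquad\mathbb P(A_2\cap P\mid\mathcal W)>\tfrac23\,\mathbb P(P\mid\mathcal W)\quad\text{on }D.$$
Take a typical corner with its first point in $D_0$ and the other two in $D$. Apply (\ref{move}) with $w=1$, and condition on the independent events that $xu$ and $yv$ fall into the parts $P$ and $Q$. Each of the three points lies in its set $A_i$ with probability above $2/3$. So it remains to prove that $\Lambda(1_{D_0},1_D,1_D)>0$.

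\medskip\noindent
{\bf Step 3:} {\it the Heisenberg action.} Regard $D_0$ as a subset of $\bar G^2$ and $D$ as a subset of $\bar G\times G$. A point $(a,z)$ lies over $(a,b)$ with $b=\bar z-a$. After shrinking, both sets are internal, and $D$ has density at least a standard $2\epsilon>0$ over every point of $D_0$. The commutator $[g,x]=gxg^{-1}x^{-1}$ is a biadditive map $\bar G^2\to Z$. The last two points of a corner correspond to $(a+s,[s,a]z)$ and $(a,z)$, where $a=\bar x$ and $s=\bar g$.

Take $m$ and $\Gamma$ from proposition \ref{gadget}. For $\s\in\bar G^m$ define the homomorphism $\iota:\Lambda^2\Z^m\to Z$ by $\iota(k\wedge k')=[\s k',\s k]$. The formula
$$(a,z)\cdot(k,R)=(a+\s k,\;[\s k,a]\,\iota(R)\,z)$$
gives a measure preserving right action of $X_m(\Z)$. A horizontal edge with first coordinates $k,k'$ is carried to the last two points of a corner, whose first point lies over $(a+\s k,b-\s k')$.

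We claim that with positive probability over $(a,b,\s)$ all these pairs, for the first coordinates $k,k'$ of the elements of $\Gamma$, are in $D_0$. Let $\mathcal A\subseteq\Z^2$ be a large finite box and let $j$ be a large standard integer. Choose $o\in\bar G^2$ and $t_1,\dots,t_j\in\bar G$ at random. With positive probability a positive proportion of the words $\alpha\in\mathcal A^j$ satisfy $o+\sum\alpha_lt_l\in D_0$, and both bounds are independent of $j$. By (HJ) one fixed $m$-dimensional subspace consists of such words with positive probability. The sums of the $t_l$ over its blocks are independent and uniform, which proves the claim.

Given such $(a,b,\s)$, choose $z$ uniformly over $(a,b)$. The expected proportion of $\gamma\in\Gamma$ with $(a,z)\cdot\gamma\in D$ is at least $2\epsilon$. So with probability at least $\epsilon$ these $\gamma$ contain an edge as in proposition \ref{gadget}. One fixed edge occurs with positive probability. The entries of $k'-k$ have no common divisor, so $\s(k'-k)$ is uniform in $\bar G$. It is independent of $(a,z)\cdot\gamma$. Hence this edge produces the image of a uniform corner, and $\Lambda(1_{D_0},1_D,1_D)>0$.
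\end{proof}

The theorem also bounds the three term form studied by Tao in \cite{T2}.

\begin{corollary} If $G$ is as above and $A\subseteq G$ has measure at least $\delta$, then the pairs $(x,h)$ with $x,xh,xh^2\in A$ have measure at least $c$.
\end{corollary}

\begin{proof} Apply theorem \ref{main} to $\{(x,y)\mid x^{-1}y\in A\}$. A naive corner gives the elements $z,zh^{-1},zh$, where $z=x^{-1}y$ and $h=y^{-1}gy$ are independent and uniform.
\end{proof}

Our proof gives no explicit value for $c$. Commutativity of $G/Z$ is essential in step 3. In class three that step would need multiple recurrence in groups of class two, and theorem \ref{reg} freezes only functions of limited level.

\begin{question} Is every bounded function on $X_n(\Z_q)$ frozen by some tiling?
\end{question}

\end{document}
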